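# Output-input stability and self-tuning regulators with arbitrary delay

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper proves that the least-squares self-tuning regulator, run with no safeguard on its estimate of the input gain, is almost surely stable and optimal for plants with an arbitrary time delay. The plant may be nonlinear. In place of the minimum-phase condition we use an incremental version of output-input stability, which bounds the state and the input in terms of the output. No excitation is added, and nothing is known in advance about the sign or size of the gain. The class of plants covered includes all minimum-phase ARX systems with independent sub-Gaussian noise, as well as the non-minimum-phase systems to which the Clarke–Gawthrop controller applies. The regret is polylogarithmic in general and logarithmic for linear plants. The main step is an occupation-time estimate which shows that the closed loop cannot avoid generating information about the gain.

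## I Introduction

The *self-tuning regulator* of Åström and Wittenmark [2] controls a plant whose input affects the output after $d$ steps. It fits a $d$-step predictor by least squares and chooses the input that makes the predicted output equal to its desired value. The self-tuning controller of Clarke and Gawthrop [5] does the same for a weighted combination of outputs and inputs. When the input gain is among the estimated parameters, both algorithms divide by its estimate, and nothing keeps this estimate away from zero. Whether they are nevertheless stable and optimal is a classical question of adaptive control.

Goodwin, Ramadge, and Caines [6] proved convergence with stochastic gradient estimates in place of least squares. Kumar [10] analyzed least squares in Gaussian noise for all parameters outside an unspecified null set, and such exceptional sets can be nonempty [15]. For $d=1$, Guo and Chen [8] and Guo [7] treated every minimum-phase plant, with the gain known or its estimate modified. Results for general delay include those of Ren and Kumar [16] and the logarithmic regret bounds of Lai and Ying [12]. Nonlinear minimum-phase plants were considered in [18]. To our knowledge, all of these results exclude some plants, use prior knowledge of the gain, or alter the algorithm.

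The closest work is that of Liu [14], who recently settled the unmodified problem for linear plants with martingale regression errors, which corresponds to $d=1$. His strategy, which we also follow, is to prove a logarithmic lower bound on the information about the gain without assuming stability. He derives it from an energy identity of least squares. For $d\ge2$ the regression error is a moving average, so the cross terms in such identities are no longer martingales. Moreover, several large inputs can be applied before the first is observed. As far as we know, the problem has remained open for every $d\ge 2$, even for linear plants with Gaussian noise.

In this paper we solve it for every $d$, and for a class of nonlinear plants. This class is defined using the notion of *output-input stability* of Liberzon, Morse, and Sontag [13]. It expresses the minimum-phase property as an inequality that bounds the state and the input by the output, with no reference to an explicit inverse. (For linear systems, such inequalities go back to [6].) An incremental version of it compares the adaptive trajectory with the ideal one through the prediction error alone. We bound the input through the recorded data instead of the control formula, so that we never have to estimate the reciprocal of the estimated gain. The information bound then comes from a discrete analog of the occupation-time estimates for diffusions [9].

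Section II states the results and gives examples. Section III collects preliminary estimates. In Section IV we bound the past of the closed loop at times when the gain estimate is poor. Section V establishes the information bound, and Section VI completes the proofs. Section VII contains concluding remarks.

## II Problem statement and main results

### A. The plant

We consider systems of the form

$$x_{t+1}=f(x_t,u_t,w_{t+1}),\qquad y_t=h(x_t),\qquad t\ge0 \tag{1}$$

where $f$ and $h$ are Borel functions, $x_0$ is deterministic, and $u_t,y_t,w_t$ are scalars. The noise variables are independent and identically distributed, with mean zero and variance $\sigma^2>0$. They are sub-Gaussian: $\mathbb E e^{sw_t}\le e^{s^2\bar\sigma^2/2}$ for some $\bar\sigma$ and all real $s$. Let $\mathcal F_t$ be the $\sigma$-field generated by $w_1,\dots,w_t$.

The controller measures $y_t$ and a vector $\psi_t=\Psi(x_t)\in\mathbb R^{n-1}$, where $\Psi$ is globally Lipschitz. The reference $y^*_t$ is bounded and deterministic. The letter $C$ denotes deterministic constants that may change from line to line.

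**Assumption 1** (relative degree). There are a known integer $d\ge1$ and unknown constants $a\in\mathbb R^{n-1}$, $b\ne0$, and $\alpha_0=1,\alpha_1,\dots,\alpha_{d-1}$ such that every solution of (1) satisfies

$$y_{t+d}=\eta_t+v_{t+d},\qquad \eta_t:=a^T\psi_t+bu_t,\qquad v_{t+d}:=\sum_{j=0}^{d-1}\alpha_jw_{t+d-j}. \tag{2}$$

**Assumption 2** (output-input stability). There is a $\lambda\in(0,1)$ such that any two solutions of (1) satisfy

$$|x_t-x_t'|\le C\lambda^t|x_0-x_0'|+C\sum_{i<t}\lambda^{t-i}\big(|\eta_i-\eta_i'|+|w_{i+1}-w_{i+1}'|\big).$$

Since $u_t=(\eta_t-a^T\psi_t)/b$, this also bounds the difference of the inputs. It is an incremental, exponential counterpart of the property in [13], with the advanced output playing the role of the output derivatives.

**Assumption 3** (the noise appears in the regressor). There is a vector $c\ne0$ with the following property. For each $L$ there is a $\kappa_L>0$ such that

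$$\mathbb P\big(|\zeta^T\Psi(f(x,u,w_1))-m|\ge\kappa_L|c^T\zeta|\big)\ge\kappa_L$$

for all $\zeta\in\mathbb R^{n-1}$, all $m\in\mathbb R$, and all $|x|+|u|\le L$.

Because $w_1$ is not constant, there is a $\kappa>0$ with

$$\mathbb P(|w_1-m|\ge\kappa)\ge\kappa\qquad\forall m. \tag{3}$$

Thus Assumption 3 holds, with $c$ the first unit vector, whenever the first entry of $\psi_t$ is the current output and the other entries depend on earlier data.

### B. The regulator

Let $\phi_t:=(\psi_t;u_t)$ and $\theta:=(a;b)$. Given an arbitrary initial guess $\theta_0$ and a positive definite matrix $S_0$, the least-squares estimate $\theta_t=(a_t;b_t)$ is defined by

$$S_t:=S_0+\sum_{i=0}^{t-d}\phi_i\phi_i^T,\qquad \theta_t:=S_t^{-1}\Big(S_0\theta_0+\sum_{i=0}^{t-d}\phi_iy_{i+d}\Big).$$

The control is

$$u_t=\frac{y^*_{t+d}-a_t^T\psi_t}{b_t}. \tag{4}$$

We assume that (4) is well defined, i.e. that $b_t\neq0$ almost surely. This is automatic if $b_0\ne0$ and $w_1$ has no atoms. Indeed, given $\mathcal F_{t-1}$, the estimate $b_t$ is either equal to $b_{t-1}$ or a nonconstant affine function of $w_t$.

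Put $\tilde\theta_t:=\theta-\theta_t$ and $e_t:=\eta_t-y^*_{t+d}=\tilde\theta_t^T\phi_t$. The tracking error at time $t+d$ is $e_t+v_{t+d}$, and no control can affect the second term. The *regret* is $R_T:=\sum_{t\le T-d}e_t^2$.

**Theorem 1** *Under Assumptions 1–3, the following hold almost surely.*

1. $\sum_{t\le T}(|x_t|^2+u_t^2)=O(T)$.
2. $R_T=O((\log T)^C)$, *with an exponent that depends only on $n$ and $d$. In particular, the minimum variance is attained:*
$$\lim_{T\to\infty}\frac1T\sum_{t\le T}(y_t-y_t^*)^2=\sigma^2\sum_{j}\alpha_j^2 .$$
3. $b_T-b=O((\log T)^{-1/2+\delta})$ *for every $\delta>0$.*

**Theorem 2** *Suppose in addition that $f$ and $\Psi$ are linear, or that the noise is bounded, or that the reference is constant. Then $R_T=O(\log T)$ almost surely.*

### C. Examples

Here $z$ denotes the backward shift, and a polynomial is called stable if it has no zeros in $|z|\le1$.

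**Example 1** Consider the plant

$$A(z)y_{t+d}=B(z)u_t+w_{t+d} \tag{5}$$

where $A(0)=1$, $B$ is stable, and $p\ge1$ and $q$ are upper bounds on the degrees of $A$ and $B$. Write $1=FA+z^dH$ with $\deg F<d$. Then $y_{t+d}=Hy_t+FBu_t+Fw_{t+d}$. This is (2) with

$$x_t=\psi_t=(y_t;\dots;y_{t-p+1};u_{t-1};\dots;u_{t-q-d+1}).$$

Assumption 3 follows from (3).

To check Assumption 2, note that $x_t$ depends only on $x_0$, $\eta_0,\dots,\eta_{t-1}$, and $w_1,\dots,w_t$. We may therefore suppose that the later values of $\eta$ and $w$ agree for the two solutions. The outputs from time $d$ on are given by (2), and the earlier ones are Lipschitz functions of $x_0$ and the noise. The inputs are recovered from (5) through the stable filter $1/B$. This gives the required bound.

Thus both theorems apply to the regulator of [2] with estimated gain. Neither stability of $A$ nor any coprimeness condition is needed. □

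**Example 2** Let $A(z)Y_{t+d}=B(z)u_t+w_{t+d}$ with $A(0)=1$, where $B$ need not be stable. As in [5], regulate $y_{t+d}:=P_1(z)Y_{t+d}+P_2(z)u_t$, where $P_1(0)=1$ and $D:=P_1B+P_2A$ is stable. Writing $P_1=FA+z^dH$ gives (2) with $b=D(0)$, where $\psi_t$ consists of $Y_t$ and sufficiently many past values of $Y$ and $u$. Assumption 2 follows as before from

$$Du_t=Ay_{t+d}-P_1w_{t+d},\qquad DY_{t+d}=By_{t+d}+P_2w_{t+d}.$$

Assumption 3 again follows from (3). □

**Example 3** Add $\sum_kc_k\chi_k(y_t,\dots,y_{t-p+1})$ to the right-hand side of (5), where the $\chi_k$ are known Lipschitz functions and the $c_k$ are unknown. Adjoin to $\psi_t$ the values of the $\chi_k$ at times $t,\dots,t-d+1$, and lengthen the state accordingly. Assumptions 1 and 2 are verified as in Example 1.

Assumption 3 holds if the $\chi_k$ do not involve $y_t$. For Gaussian noise we may also allow functions of $y_t$ alone, provided that they, the identity, and the constant 1 are linearly independent. A nontrivial combination of these functions and the identity then has a nondegenerate conditional law, and the bound is uniform by compactness. One such plant is

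$$y_{t+2}=c_0y_{t+1}+c_1\sin y_t+bu_t+b'u_{t-1}+w_{t+2},\qquad |b'|<|b|.$$ □

## III Preliminary estimates

From now on we fix a sample point outside a null set. We write $\lesssim$ for an inequality, between numbers or symmetric matrices, up to a factor that may depend on the sample point but not on $t$ or $T$. We take $T$ large and put $\ell:=\log T$. Exponents denoted by $C$ depend only on $n$ and $d$.

We use two standard martingale facts.

**(M1)** If $p_t$ is $\mathcal F_{t-1}$-measurable, then $\sum_{t\le T}p_tw_t=o(\sum_{t\le T}p_t^2)+O(1)$. The same holds with $w_t^2-\sigma^2$ in place of $w_t$ [4].

**(M2)** If $A_t\in\mathcal F_t$ and $j\geq1$ is fixed, then $\sum_t t^{-1}\big(1_{A_t}-\mathbb P(A_t|\mathcal F_{t-j})\big)$ converges. Indeed, each residue class modulo $j$ gives an $L^2$-bounded martingale.

### A. The ideal trajectory

Let $x_t^\circ$ and $\phi_t^\circ$ correspond to the solution with the same initial state and noise and with $\eta_t=y^*_{t+d}$. The solution with $\eta=w=0$ is bounded, as one sees by applying Assumption 2 to it and its shift. Comparing with this solution, we obtain

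$$|x_t^\circ|+|\phi^\circ_t|\le C\Big(1+\sum_{i=1}^t\lambda^{t-i}|w_i|\Big).$$

Hence all moments of $\phi_t^\circ$ are bounded in $t$, and

$$|\phi_t^\circ|^2\lesssim\log(t+2),\qquad\sum_{i\le t}(|x_i^\circ|^2+|\phi_i^\circ|^2)\lesssim t+1. \tag{6}$$

Define $E_0:=0$ and $E_{t+1}:=\lambda E_t+e_t^2$. Assumption 2 and the Cauchy–Schwarz inequality give

$$\phi_t=\phi_t^\circ+\Delta_t+(0;e_t/b),\qquad |\Delta_t|^2+|x_t-x_t^\circ|^2\lesssim E_t. \tag{7}$$

In particular,

$$\sum_{t\le T-d}\big(|\phi_t-\phi_t^\circ|^2+|x_t-x_t^\circ|^2\big)\lesssim R_T. \tag{8}$$

### B. Least squares

Let

$$V_t:=\tilde\theta_t^TS_t\tilde\theta_t,\qquad X_t:=2+\max_{i\le t}V_i,\qquad\gamma_t:=\phi_t^TS_t^{-1}\phi_t.$$

The *information about the gain* is

$$s_t:=\min\{\omega^TS_t\omega:\ \omega\in\mathbb R^n,\ \omega_n=1\}.$$

These definitions imply

$$e_t^2\le V_t\gamma_t,\qquad (b-b_t)^2s_t\le V_t. \tag{9}$$

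Since $S_{t+d}\succeq S_t+\phi_t\phi_t^T$, we also have

$$\sum_{t\le T-d}\log(1+\gamma_t)\le d\log\frac{\det S_T}{\det S_0}. \tag{10}$$

**Lemma 1** *Let $\Gamma_1,\Gamma_2,\dots$ be deterministic positive definite matrices. Then, uniformly over all $m$ and $t$ with $\Gamma_m\preceq S_t$,*

$$V_t\lesssim\log(m+1)+\log\frac{\det S_t}{\det\Gamma_m}.$$

*In particular, $X_t\lesssim\log(2+\operatorname{tr}S_t)$.*

PROOF. We have $S_t\tilde\theta_t=S_0\tilde\theta_0-\sum_j\alpha_jN_t^j$, where $N_t^j:=\sum_{i\le t-d}\phi_iw_{i+d-j}$. For each $j$, the vector $\phi_i$ is $\mathcal F_{i+d-j-1}$-measurable. Put $U_t:=\Gamma_m+\sum_{i\le t-d}\phi_i\phi_i^T$. The self-normalized inequality [1, Theorem 1] states that, with probability at least $1-\delta$,

$$(N_t^j)^TU_t^{-1}N_t^j\le\bar\sigma^2\Big(\log\frac{\det U_t}{\det\Gamma_m}+2\log\frac1\delta\Big)\qquad\forall t.$$

Take $\delta=\delta_0m^{-2}$, sum over $m$, and let $\delta_0\to0$. Since $U_t\preceq2S_t$ when $\Gamma_m\preceq S_t$, the first claim follows. The second is the case $\Gamma_1=S_0$. □

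The next lemma limits the total effect of poorly known directions.

**Lemma 2** *For every $K\ge1$ there are numbers $\rho_t\ge1$ such that $\prod_t\rho_t\le CK^{nd}$ and*

$$1+\gamma_t\le\rho_t(1+\gamma_t^K),\qquad\gamma_t^K:=\phi_t^T(S_t+KI)^{-1}\phi_t\le|\phi_t|^2/K.$$

PROOF. The function $D(S):=\det(S+KI)/\det S$ is at least 1 and is nonincreasing in $S$. The determinant formula for rank-one updates gives

$$\frac{1+\gamma_t}{1+\gamma_t^K}=\frac{D(S_t)}{D(S_t+\phi_t\phi_t^T)}\le\frac{D(S_t)}{D(S_{t+d})}=:\rho_t .$$

The product of the $\rho_t$ telescopes and is at most $D(S_0)^d$. □

## IV Tame times

**Definition 1** Given $K_0\ge1$, we call a time $T$ *tame* if $u_t^2\le K_0X_T(1+|\psi_t|^2)$ for all $t\le T-d$. □

The estimates below hold for every $K_0$, outside one null set, with implied constants that may depend on $K_0$. Their usefulness comes from the observation that a poor gain estimate certifies a tame past.

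**Lemma 3** *There is a $K_0$ such that every $T$ with $|b_T|<|b|/2$ is tame.*

PROOF. By (9), $s_T\le4V_T/b^2$. Let $(-\xi;1)$ attain the minimum in the definition of $s_T$. Then $|\xi|^2\le Cs_T$, and $(u_t-\xi^T\psi_t)^2\le s_T$ for $t\le T-d$. Hence $u_t^2\le Cs_T(1+|\psi_t|^2)$. □

**Lemma 4** *At tame times $T$ we have $R_T+\max_{t\le T-d}|\phi_t|^2\lesssim\ell^C$.*

PROOF. Write $X=X_T$ and let $t\le T-d$. By tameness, (6), and (7), we have $|\phi_t|^2\lesssim X(\ell+E_t)$. Apply Lemma 2 with $K=K_1X^2$, where $K_1$ is so large that $X|\phi_t|^2/K\le\frac{1-\lambda}2(\ell+E_t)$. Then (9) yields

$$E_{t+1}\le\rho_t\Big(\frac{1+\lambda}2E_t+X+\ell\Big).$$

Iterating, we get $E_{t+1}\lesssim K^{nd}(X+\ell)$, and so $|\phi_t|^2\lesssim X^C\ell$. Lemma 1 now gives $X\lesssim\ell+\log X$. Therefore $X\lesssim\ell$ and $\gamma_t\lesssim|\phi_t|^2\lesssim\ell^C$. Finally, (9) and (10) give

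$$R_T\le X\sum_{t\le T-d}(1+\gamma_t)\log(1+\gamma_t)\lesssim\ell^C.$$ □

The bound $X_T\lesssim\ell$ is not sufficient, because $s_T$ may itself be of order $\ell$. We improve it by locating $S_t$ near a deterministic matrix. A related improvement for well-conditioned designs appears in [17]. Define

$$\hat G_t:=I+\sum_{i\le t-d}\phi_i^\circ(\phi_i^\circ)^T,\qquad G_t:=\mathbb E\hat G_t.$$

For $k\geq1$, let $t_k$ be the first $t$ with $\log((t+1)\det G_t)\ge k$. This function of $t$ is increasing and has bounded increments. Consequently,

$$t_k\le e^k,\qquad k\le C\log(t_k+2),\qquad G_{t_k}\preceq G_{t_{k+1}}\preceq CG_{t_k}.$$

**Lemma 5** *For $t_k\le t\le t_{k+1}$ we have $k^{-3}G_{t_k}\lesssim\hat G_t\lesssim k^3G_{t_k}$.*

PROOF. Put $\Gamma:=G_{t_k}+k^3I$, $p_i:=\Gamma^{-1/2}\phi_i^\circ$, and $Z:=\sum_{i\le t_k-d}p_ip_i^T$. Then $\sum_i\mathbb E|p_i|^2\le n$.

Replace $w_j$ by an independent copy $w_j'$, and let $W_j:=|w_j-w_j'|$. This leaves $p_i$ unchanged for $i<j$. By Assumption 2, it changes $p_i$ by at most $Ck^{-3/2}\lambda^{i-j}W_j$ for $i\ge j$.

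The Efron–Stein inequality [3, Theorem 3.1] bounds a variance by half the sum of the mean square changes under such replacements. We apply it to each entry of $Z$. With the Cauchy–Schwarz inequality and the exchangeability of $w_j$ and $w_j'$, it gives

$$\mathbb E|Z-\mathbb EZ|^2\le Ck^{-3}\sum_{j\le i\le t_k-d}\lambda^{i-j}\,\mathbb E\big[W_j^2|p_i|^2\big].$$

Split the expectation according to whether $W_j^2$ exceeds a large multiple of $k$. Sub-Gaussianity gives $\mathbb E[W_j^2|p_i|^2]\le Ck\,\mathbb E|p_i|^2+Ce^{-k}$. Thus $\mathbb E|Z-\mathbb EZ|^2\le Ck^{-2}$.

By the Borel–Cantelli lemma, $|Z-\mathbb EZ|\le1/2$ for all large $k$. This means that $\frac12\Gamma\preceq\hat G_{t_k}+k^3I\preceq\frac32\Gamma$. Since $\hat G_{t_k}\succeq I$ and $G_{t_k}\succeq I$, the claim holds at $t=t_k$. It extends to the intermediate times by monotonicity. □

**Proposition 1** *At tame times $T$ we have $X_T\lesssim\log\ell$, and $\ell^{-C}G_t\lesssim S_t\lesssim\ell^CG_t$ for all $t\le T$.*

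PROOF. By (8), $S_t\lesssim(1+R_T)\hat G_t$ and $\hat G_t\lesssim(1+R_T)S_t$. The second claim therefore follows from Lemmas 4 and 5.

For the first, apply Lemma 1 to the matrices $2^{-j}G_{t_k}$, $j,k\ge1$, enumerated so that the index is at most $(j+k)^2$. Given $t_1\le t\le T$, choose $k$ with $t_k\le t\le t_{k+1}$ and $t_k\le T$. Let $j$ be the least index with $2^{-j}G_{t_k}\preceq S_t$. Then $k\lesssim\ell$, $2^j\lesssim\ell^C$, and the ratio of determinants in Lemma 1 is $O(\ell^C)$. Hence $V_t\lesssim\log\ell$. □

## V Information about the gain

The purpose of this section is to prove the following result.

**Proposition 2** *For every $\delta\in(0,1)$, we have $s_T\ge\ell^{1-\delta}$ at all sufficiently large tame times $T$.*

The idea is to regress the output on $\psi$ alone. If $s_T$ is small, the control law forces the resulting prediction to stay very close to the deterministic reference. By Assumption 3, this requires one linear combination of the estimated coefficients to stay near zero. But that combination is continually shaken by the noise, and its drift is too weak to hold it in place.

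### A. The reduced regression

Let $Q_t$ be the inverse of the upper left $(n-1)\times(n-1)$ block of $S_t$. Let $(-\xi_t;1)$ be the minimizer that defines $s_t$, and put $\zeta_t:=a_t+b_t\xi_t$. The normal equations show that $\xi_t$ and $\zeta_t$ are the regularized least-squares coefficients of $u_i$ and of $y_{i+d}$ on $\psi_i$, for $i\le t-d$. For $t\ge d$, define

$$g_t:=\psi_{t-d}^TQ_{t-1}\psi_{t-d},\qquad\tilde u_t:=u_{t-d}-\xi_{t-1}^T\psi_{t-d},\qquad z_t:=\eta_{t-d}-\zeta_{t-1}^T\psi_{t-d}.$$

Note that $g_t\le\gamma_{t-d}$. The usual least-squares recursions read

$$\xi_t=\xi_{t-1}+Q_t\psi_{t-d}\tilde u_t,\qquad\zeta_t=\zeta_{t-1}+Q_t\psi_{t-d}(z_t+v_t),\qquad s_t=s_{t-1}+\frac{\tilde u_t^2}{1+g_t}. \tag{11}$$

The control law (4) becomes

$$\nu_t:=y^*_{t+d}-\zeta_t^T\psi_t=b_t(u_t-\xi_t^T\psi_t). \tag{12}$$

The decomposition $\tilde\theta_t=(b-b_t)(-\xi_t;1)+(a+b\xi_t-\zeta_t;0)$ is $S_t$-orthogonal. Since $z_t=b\tilde u_t+(a+b\xi_{t-1}-\zeta_{t-1})^T\psi_{t-d}$, it follows that

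$$z_t^2\le2b^2\tilde u_t^2+2V_{t-1}g_t. \tag{13}$$

With $c$ from Assumption 3, let

$$q_t:=c^T\zeta_t,\qquad\pi_t:=c^TQ_tc,\qquad k_t:=c^TQ_t\psi_{t-d}=\frac{c^TQ_{t-1}\psi_{t-d}}{1+g_t}.$$

Then $k_t$ is $\mathcal F_{t-d}$-measurable, and

$$(1+g_t)k_t^2=\pi_{t-1}-\pi_t\le\frac{g_t}{1+g_t}\,\pi_{t-1}. \tag{14}$$

The increment $q_t-q_{t-1}=k_t(z_t+v_t)$ involves the moving average $v_t$. We isolate its martingale part by adding the noise that has already occurred but has not yet entered the estimate:

$$\bar q_t:=q_t+\sum_{1\le i\le j\le d-1}\alpha_jk_{t+i}w_{t+i-j}.$$

This variable is $\mathcal F_t$-measurable. For $t\ge3d$, cancellation of terms gives

$$r_t:=\bar q_t-\bar q_{t-1}=k_tz_t+m_tw_t,\qquad m_t:=\sum_{j=0}^{d-1}\alpha_jk_{t+j}, \tag{15}$$

where $k_tz_t$ and $m_t$ are $\mathcal F_{t-1}$-measurable.

### B. Proof of Proposition 2

It suffices to consider tame times $T$ with $s_T\le\ell$. All limits below are taken along such times. By (6), (8), and Lemma 4,

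$$\sum_{i\le t}(|x_i|^2+|\phi_i|^2)\lesssim t\quad\text{for }\sqrt T/2\le t\le T-d. \tag{16}$$

Hence $\pi_t\gtrsim1/t$ for $\sqrt T/2\le t\le T$. From (10), (11), (13), (14), and Proposition 1 we obtain

$$\sum_{t\le T}\frac{(1+g_t)k_t^2}{\pi_{t-1}}\le\log\frac{\pi_0}{\pi_T}\lesssim\ell,\qquad\sum_{t\le T}\frac{z_t^2}{1+g_t}\lesssim\ell\log\ell. \tag{17}$$

In view of Lemma 4, we also have $|z_t|+|v_t|+|w_t|\lesssim\ell^C$ for $t\le T$.

Let $\mathcal I$ be the set of integers in $[\sqrt T,T/2]$. For a set $A$ of times, put $\mu(A):=\sum_{t\in A\cap\mathcal I}1/t$, so that $\mu(\mathcal I)\sim\ell/2$. We identify a sequence of events $A_t$ with the set of times at which they occur.

Call $t\in\mathcal I$ *regular* if $\gamma_i\le t^{-3/4}$ whenever $|i-t|\le2d$. By (10), an interval $[\tau,2\tau]$ contains $O(\ell\tau^{3/4})$ irregular times. The irregular times therefore have $\mu$-measure $o(1)$.

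Let $t$ be regular, and write $\pi^*:=\pi_{t-d-1}$. By (14), for $|i-t|\le d$ we have

$$\pi^*/2\le\pi_i\le\pi^*,\qquad|k_i|\le\sqrt{\pi^*}\,t^{-3/8}. \tag{18}$$

Since powers of $\ell$ are negligible compared with powers of $t$, it follows that

$$q_{t-1},\ \bar q_{t-1},\ \bar q_t\ \text{ lie within }\sqrt{\pi^*}\,t^{-1/4}\text{ of }q_{t-d-1}. \tag{19}$$

Finally, set $\varepsilon_t:=(\log t)^{-\delta/3}$ and

$$J:=\{t:\ |q_{t-d-1}|\le\varepsilon_t\sqrt{\pi_{t-d-1}}\}.$$

**Lemma 6** *We have $\sum r_t^2/\pi_{t-1}=o(\ell)$, where the sum is over the regular times in $J$.*

PROOF. Consider the convex functions $\Phi_t(q):=(\varepsilon_t^2+q^2/\pi_{t-1})^{1/2}$. They satisfy

$$|\Phi_t'|\le\pi_{t-1}^{-1/2},\qquad\Phi_{t+1}\ge\Phi_t-(\varepsilon_t-\varepsilon_{t+1}).$$

If $t\in J$ is regular, then (18) and (19) place $\bar q_{t-1}$ and $\bar q_t$ in the interval $|q|\le3\varepsilon_t\sqrt{\pi_{t-1}}$. On this interval, $\Phi_t''\ge1/(32\varepsilon_t\pi_{t-1})$. Thus, for all $t\in\mathcal I$,

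$$\Phi_t(\bar q_t)-\Phi_t(\bar q_{t-1})\ge\Phi_t'(\bar q_{t-1})r_t+1_{\{t\in J,\ t\text{ regular}\}}\frac{r_t^2}{64\varepsilon_t\pi_{t-1}}.$$

Sum this from the start of $\mathcal I$ to the last regular time in $J$. At that time $\Phi_t(\bar q_t)\le4\varepsilon_t$, so the sum of the left-hand sides is bounded above by a constant.

We split the first-order terms according to (15). By (17) and the Cauchy–Schwarz inequality,

$$\sum_{t\in\mathcal I}|k_tz_t|\pi_{t-1}^{-1/2}\lesssim\ell\sqrt{\log\ell}.$$

The partial sums of $\sum_{t\ge3d}\Phi_t'(\bar q_{t-1})m_tw_t$ up to time $T/2$ are $O(\ell)$ by (M1). Indeed, the coefficients are $\mathcal F_{t-1}$-measurable and do not depend on $T$, and

$$\sum_{t\le T/2}\frac{m_t^2}{\pi_{t-1}}\lesssim\sum_{j<d}\ \sum_{t\le T/2}\frac{k_{t+j}^2}{\pi_{t+j-1}}\lesssim\ell .$$

The sum in the statement is therefore $O(\ell^{1-\delta/3}\sqrt{\log\ell})$. □

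**Lemma 7** *We have $\mu(J)=o(\ell)$.*

PROOF. Let $j$ be the largest index with $\alpha_j\ne0$, and put $\tau:=t+j-d$. Define $m_t'$ by replacing the term $k_{t+j}$ in $m_t$ with $c^TQ_{t+j-1}\psi_\tau$. The other terms of $m_t$, the matrix $Q_{t+j-1}$, and the event $\{t\in J\}$ are all $\mathcal F_{\tau-1}$-measurable. Fix an integer $L$ and consider the events

$$B_t:=\{|x_{\tau-1}|+|u_{\tau-1}|\le L\},\qquad A_t:=\{|m_t'|\ge\kappa_L|\alpha_j|\pi_{t+j-1},\ \ |r_t|\ge\kappa|m_t|\}.$$

Apply Assumption 3 at time $\tau$ with $\zeta=Q_{t+j-1}c$, and then (3) at time $t$. This gives $\mathbb P(A_t|\mathcal F_{\tau-1})\ge\kappa\kappa_L$ on $B_t$. By (M2),

$$\mu(J\cap B\cap A)\ge\kappa\kappa_L\,\mu(J\cap B)-o(1).$$

At a regular time, $|m_t-m_t'|=|\alpha_jk_{t+j}|g_{t+j}\lesssim\sqrt{\pi^*}\,t^{-9/8}$. This is negligible compared with $\pi^*$, since $\pi^*\gtrsim1/t$. If $A_t$ also occurs, then $r_t^2/\pi_{t-1}\gtrsim\pi^*\gtrsim1/t$. Lemma 6 thus gives $\mu(J\cap B\cap A)=o(\ell)$, and hence $\mu(J\cap B)=o(\ell)$.

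By (16), applied on dyadic intervals, the complement of $B$ has $\mu$-measure $O(\ell/L^2)$, with a constant independent of $L$. Letting $L\to\infty$ proves the lemma. □

We now estimate the sum of $\nu_t^2$ over regular times in two ways.

For the lower bound, use (16) to choose $L$ so that the times with $|x_{t-1}|+|u_{t-1}|\le L$ have $\mu$-measure at least $\ell/4$. By Assumption 3 and (M2), the inequality

$$|y^*_{t+d}-\zeta_{t-1}^T\psi_t|\ge\kappa_L|q_{t-1}| \tag{20}$$

holds on a set of measure at least $\kappa_L\ell/4-o(1)$. Remove $J$ and the irregular times from this set. By Lemma 7, what remains has measure at least $\kappa_L\ell/5$.

At each remaining time, (19) gives $|q_{t-1}|\gtrsim\varepsilon_t/\sqrt t$. The expression inside the absolute value on the left of (20) differs from $\nu_t$ by at most

$$|\psi_t^TQ_t\psi_{t-d}|\,|z_t+v_t|\lesssim t^{-3/4}\ell^C.$$

Hence $\nu_t^2\gtrsim\varepsilon_t^2/t$ at these times, and

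$$\sum_{t\text{ regular}}\nu_t^2\gtrsim\ell^{1-2\delta/3}. \tag{21}$$

For the upper bound, note that (11) gives

$$u_t-\xi_t^T\psi_t=\tilde u_{t+d}+\sum_{i=t+1}^{t+d-1}(\psi_t^TQ_i\psi_{i-d})\,\tilde u_i.$$

At a regular time, the coefficients in parentheses have magnitude at most 1, and $\tilde u_i^2\le2(s_i-s_{i-1})$ for $t<i\le t+d$. Moreover, $b_t^2\lesssim X_T\lesssim\log\ell$. It follows from (12) that

$$\sum_{t\text{ regular}}\nu_t^2\lesssim s_T\log\ell.$$

Together with (21), this gives $s_T\gtrsim\ell^{1-2\delta/3}/\log\ell$, and Proposition 2 follows. □

## VI Stability and regret

### A. Proof of Theorem 1

By (9) and Propositions 1 and 2, at all large tame times we have

$$(b-b_T)^2\lesssim\ell^{\delta-1}\log\ell. \tag{22}$$

By Lemma 3, every $T$ with $|b_T|<|b|/2$ is tame. In view of (22), there are only finitely many such times.

For all large $t$, the control law (4) now gives $u_t^2\lesssim1+|a_t|^2|\psi_t|^2\lesssim X_t(1+|\psi_t|^2)$. After enlarging $K_0$ to account for the finitely many earlier inputs, we conclude that *every* time is tame.

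Part 3 is then (22), and the regret bound is Lemma 4. Part 1 follows from (6) and (8). Finally, $y_{t+d}-y^*_{t+d}=e_t+v_{t+d}$ and $R_T=o(T)$. The limit in part 2 thus follows from the law of large numbers for $v_t^2$ and the Cauchy–Schwarz inequality. □

### B. Proof of Theorem 2

In each of the three cases we can write $\phi_t^\circ=\phi_t'+\phi_t''$, where $\phi_t'$ is bounded on almost every path and $\phi_t''$ lies in a fixed subspace whose orthogonal projection $\Pi$ satisfies $t\Pi\preceq CG_t$.

- If the noise is bounded, take $\phi''_t=0$ and $\Pi=0$.
- In the linear case, take $\phi_t'=\mathbb E\phi_t^\circ$. Then $\phi_t''=\sum_{i=1}^t\beta_{t-i}w_i$ with deterministic vectors $\beta_j$, and the subspace is their span.
- If the reference is constant, extend the noise to negative times. By Assumption 2, ideal solutions started in the remote past converge to a stationary one, which $\phi_t^\circ$ approaches exponentially, almost surely and in $L^2$. Take $\phi_t''$ to be this stationary regressor. The subspace is the range of its second moment matrix.

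All times are tame, so (6) and Proposition 1 give $(\phi_t'')^TS_t^{-1}\phi_t''\lesssim(\log t)^C/t$. Choose $t_*$ so that this quadratic form is at most $1/8$ and $|b_t|\ge|b|/2$ for $t\ge t_*$. Let $t_*\le t\le T-d$ and $X:=X_T\lesssim\log\ell$.

From (7) and $e_t=\tilde\theta_t^T\phi_t$ we get $(b_t/b)e_t=\tilde\theta_t^T(\phi_t^\circ+\Delta_t)$. Therefore

$$e_t^2\lesssim X(1+E_t),\qquad\gamma_t^K\le\tfrac14+O\big(X(1+E_t)/K\big).$$

With $K$ a large multiple of $X^2$, the iteration in the proof of Lemma 4 now yields $E_t+e_t^2\lesssim X^C$.

Next, enlarge $K$ to a multiple of $X^C$ for which $\gamma_t^K\le1$. Every $t$ with $\gamma_t>2$ then has $\rho_t\ge3/2$, so by Lemma 2 there are only $O(\log X)$ such times. Call $t$ *exceptional* if $t<t_*+d$ or if $\gamma_i>2$ for some $i\in(t-d,t]$. The exceptional times contribute $O(X^C)=o(\ell)$ to the regret.

To treat the other times, let $\bar e_i:=\tilde\theta_{i+d-1}^T\phi_i$ and $\bar\gamma_i:=\phi_i^TS_{i+d-1}^{-1}\phi_i\le\gamma_i$. The least-squares recursion gives

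$$e_t=\bar e_t+\sum_{i=t-d+1}^{t-1}(\phi_t^TS_{i+d}^{-1}\phi_i)(\bar e_i+v_{i+d}),\qquad(\phi_t^TS_{i+d}^{-1}\phi_i)^2\le\frac{\gamma_t\bar\gamma_i}{1+\bar\gamma_i}.$$

The contribution of the non-exceptional times is thus at most a constant multiple of

$$\sum_{i\le T-d}\frac{\bar e_i^2+\bar\gamma_iv_{i+d}^2}{1+\bar\gamma_i}. \tag{23}$$

As in Lemma 1, $\tilde\theta$ is a linear combination of the errors in $d$ least-squares problems. They have the same regressors $\phi_i$, and their noises are the martingale differences $w_{i+d-j}$. It suffices to bound (23) for each problem separately, which is done by the classical argument of Lai and Wei [11]. With indices suppressed, one step changes the weighted squared error of such a problem by

$$\frac{-\bar e^2-2\bar ew+\bar\gamma w^2}{1+\bar\gamma}.$$

Summing and applying (M1) to $w$ and to $w^2-\sigma^2$, we find that (23) is $O\big(1+\sum_i\bar\gamma_i/(1+\bar\gamma_i)\big)$. By (10), this is $O(\ell)$. □

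**Remark 1** If $y^*\equiv0$, then testing the definition of $s_T$ with $\omega=\theta/b$ gives $s_T\lesssim1+R_T$. By Proposition 2, the bound in Theorem 2 then cannot be replaced by any smaller power of $\log T$. □

## VII Conclusions

We showed that the least-squares self-tuning regulator needs no safeguard on its gain estimate, whatever the delay of the plant. The minimum-phase property entered only through an output-input stability inequality. For this reason, one proof covers the Åström–Wittenmark regulator, the Clarke–Gawthrop controller, and a class of nonlinear plants.

We assumed a single input, a known delay, and independent sub-Gaussian noise. For linear plants with unit delay, [14] allows martingale noise and gives sharper identification results. Colored noise, and nonlinear plants that are output-input stable only in the non-incremental sense, are not covered by our argument.
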